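\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[The blocks of the walled Brauer algebra]{A short proof of the
block theorem for the walled Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05}

\begin{abstract}
We give a short proof of the theorem of Cox, De Visscher, Doty and
Martin that the blocks of the walled Brauer algebra in characteristic
zero are given by orbits of a Weyl group of type $A$. Both directions
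follow from one identity, which describes homomorphisms between cell
modules by means of the Jucys--Murphy elements of two symmetric
groups. The same argument yields the blocks in large characteristic,
the linkage principle, and the semisimplicity criterion.
\end{abstract}

\maketitle

\section{Introduction}

Schur--Weyl duality pairs a general linear group with the symmetric
group acting on a tensor power of the natural module. When $r$ copies
of that module are tensored with $s$ copies of its dual, the place of
the symmetric group is taken by the walled Brauer algebra
$B_{r,s}(\delta)$ \cite{tur,koi,bchlls}. This algebra makes sense for
every value of $\delta$, but for small integer values it need not be
semisimple.

Its blocks were found by Cox, De Visscher, Doty and Martin
\cite[Corollaries 7.7 and 8.4]{cddm}. In characteristic zero two
bipartitions lie in one block precisely when they are
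$\delta$-balanced. For integral $\delta$ this means that they lie in
one orbit for a shifted action of $\Sigma_{r+s}$. The proof rests on
induction and restriction rules for cell modules, a branching theorem
of Halverson, and a calculation with Young symmetrisers for weights
differing by two boxes. Each direction then needs its own induction
along the tower of algebras.

Jung and Kim \cite{jk} later obtained the necessity of the condition
from central elements of $B_{r,s}(\delta)$, building on work of
Sartori and Stroppel \cite{sast}. The other routes to sufficiency that
we know pass through much finer results. One is the Morita equivalence
with arc algebras \cite{bs}, which can also be reached by categorical
actions \cite{bru,hir}. Another, in the quantised case, is the
calculation of all Gram determinants \cite{siso}.

In this paper we compute the homomorphisms between two cell modules
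directly, however far apart their weights are, and read off both
directions from the answer. No induction or restriction of walled
Brauer modules is needed, nor any knowledge of the centre. Apart from
generalities on finite dimensional algebras, we quote only classical
facts about symmetric groups.

Section \ref{basics} sets up the cell modules and shows that
homomorphisms between them determine the blocks. Section \ref{homsec}
contains the one calculation with diagrams, identity (\ref{key}). The
necessary condition follows in Section \ref{necsec}. In Section
\ref{blocksec} we write down a homomorphism whenever two weights
differ by a skew diagram and its rotation through a half-turn, and
deduce the block theorem (Theorem \ref{blocks}). Section \ref{geom}
translates this into Weyl group orbits and gives the linkage principle
in characteristic $p$, and Section \ref{sssec} recovers the
semisimplicity criterion.

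The block theorem is stated in \cite{cddm} for $p>\max(r,s)$ as well,
and we work in the same generality. One correction is needed there.
Being balanced is not always a transitive relation in characteristic
$p$ (Example \ref{nottrans}), so one must take the equivalence
relation which it generates. This makes no difference when $p=0$ or
$p\geq 2\max(r,s)$.

\section{The walled Brauer algebra and its cell modules}\label{basics}

Let $k$ be an algebraically closed field of characteristic $p\geq0$,
and fix $\delta\in k$ and integers $r,s\geq 0$. As in \cite{cddm}, we
write $\Sigma_{a,b}=\Sigma_a\times\Sigma_b$ and call $k$
\emph{$\Sigma$-semisimple} if $p=0$ or $p>\max(r,s)$. All modules are
finite dimensional.

It is convenient to allow diagrams whose two rows have different
lengths, as is done in \cite{rey,bru,sasn}. A \emph{level} is a pair
$(r-t,s-t)$ with $0\leq t\leq\min(r,s)$, and we order the levels by
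size. A row of level $(a,b)$ has left nodes $1,\ldots,a$ and right
nodes $1',\ldots,b'$. A \emph{diagram} consists of a northern and a
southern row, of any levels, whose nodes are matched in pairs. Each
pair is either an \emph{arc}, joining a left and a right node of one
row, or a \emph{propagating line}, joining nodes on the same side in
different rows.

Let $A$ be the algebra with basis all diagrams. The product $dd'$ is
formed by placing $d$ above $d'$ and replacing each closed loop by a
factor $\delta$; it is zero if the rows to be identified have
different levels. The diagrams of level $(a,b)$ without arcs form a
copy of $\Sigma_{a,b}$, with identity $1_{a,b}$. The \emph{walled
Brauer algebra} is
$$B=B_{r,s}(\delta)=eAe,\qquad\text{where } e=1_{r,s}.$$

We next recall what we need about symmetric groups \cite{james,mur}. A
\emph{weight} is a bipartition $\lambda=(\lambda^L,\lambda^R)$ whose
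size $(a,b)=(|\lambda^L|,|\lambda^R|)$ is a level. It has a Specht
module $S^\lambda=S^{\lambda^L}\boxtimes S^{\lambda^R}$. The simple
$k\Sigma_{a,b}$-modules are the heads $D^\lambda$ of those $S^\lambda$
for which both partitions are $p$-regular, and they are self-dual. If
$k$ is $\Sigma$-semisimple then $D^\lambda=S^\lambda$ for every
weight, and $S^\mu$ occurs in a restriction of $S^\lambda$ only if
$\mu\subseteq\lambda$. (Inclusions and intersections of bipartitions
are taken componentwise.)

Put $\sigma_i=(i,i+1)$ and $\tau_j=(j',(j+1)')$. The Jucys--Murphy
elements $X_i=\sum_{h<i}(h,i)$ and $Y_j=\sum_{h<j}(h',j')$ all
commute, and
\begin{equation}\label{hecke}
\sigma_iX_{i+1}\sigma_i=X_i+\sigma_i,\qquad
\tau_jY_j\tau_j=Y_{j+1}-\tau_j.
\end{equation}
A box $x$ in row $i$ and column $j$ has \emph{content} $c(x)=j-i$. The
polynomials $\prod_{i\leq a}(u+X_i)$ and
$\prod_{j\leq b}(u-\delta-Y_j)$ have central coefficients in
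$k\Sigma_{a,b}$, and act on $S^\lambda$ as the elements
$$P_\lambda=\prod_{x\in\lambda^L}(u+c(x))\qquad\text{and}\qquad
Q_\lambda=\prod_{y\in\lambda^R}(u-\delta-c(y))$$
of $k[u]$ respectively.

An $A$-module $V$ is the direct sum of its levels $V_{a,b}=1_{a,b}V$.
Call a vector in $V_{a,b}$ \emph{singular} if every diagram with a
southern arc kills it. Such a diagram factors through a level below
that of its southern row, so all vectors in the lowest non-zero level
of $V$ are singular. For a $k\Sigma_{a,b}$-module $N$ set
$$\Delta(N)=(A1_{a,b}/K)\otimes_{k\Sigma_{a,b}}N,$$
where $K$ is spanned by the diagrams in $A1_{a,b}$ with a southern
arc. By construction
\begin{equation}\label{univ}
\Hom_A(\Delta(N),V)\cong
\Hom_{\Sigma_{a,b}}(N,\{v\in V_{a,b}: v\text{ is singular}\}).
\end{equation}
The lowest level of $\Delta(N)$ is $N$, and it generates. Hence
$\Delta(\lambda)=\Delta(D^\lambda)$ has a simple head $L(\lambda)$,
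and its radical lies entirely in levels above that of $\lambda$.
Applying (\ref{univ}) to the lowest non-zero level shows that each
simple $A$-module is isomorphic to exactly one $L(\lambda)$. In
particular the duality given by turning diagrams upside down fixes
each $L(\lambda)$.

The simple $B$-modules are therefore the non-zero $eL(\lambda)$. When
$k$ is $\Sigma$-semisimple the $e\Delta(\lambda)$ are the \emph{cell
modules} of $B$. We are about to see that they are indecomposable, and
the block of a weight will mean the block of its cell module.

Let $\sim$ be the smallest equivalence relation on $p$-regular weights
such that $\lambda\sim\mu$ whenever
$\Hom_A(\Delta(\lambda),\Delta(\mu))\neq0$, or $D^\lambda$ and $D^\mu$
lie in one block of some $k\Sigma_{a,b}$. The next result is formal;
for quasi-hereditary algebras with a duality it is \cite[Proposition
A.1]{kmp}.

\begin{prop}\label{formal}
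(i) If two simple $B$-modules $eL(\lambda)$ and $eL(\mu)$ lie in the
same block then $\lambda\sim\mu$.\\
(ii) If $k$ is $\Sigma$-semisimple then each cell module has a simple
head, and $e\Delta(\lambda)$ and $e\Delta(\mu)$ lie in the same block
if and only if $\lambda\sim\mu$.
\end{prop}

\begin{proof}
We claim that $\Ext^1_A(L(\mu),L(\lambda))=0$ if $\lambda\not\sim\mu$,
and use downward induction on the lower of the two levels. By duality
we may assume that this is the level $(a,b)$ of $\mu$. Suppose that
$0\to L(\lambda)\to V\to L(\mu)\to0$ does not split. The map
$V_{a,b}\to D^\mu$ does split, as its kernel is zero or lies in
another block. So (\ref{univ}) gives a surjection $\Delta(\mu)\to V$,
and $L(\lambda)$ is a composition factor of $\rad\Delta(\mu)$. By
induction this radical is a direct sum of modules, each with all its
composition factors in one $\sim$-class. Take the summand for the
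class of $\lambda$, and a simple submodule $D^\nu$ of its lowest
non-zero level. Then $\Delta(\nu)$ has a non-zero map to this summand,
so $\lambda\sim\nu\sim\mu$, a contradiction.

Thus $A$, and with it $B=eAe$, is a product of algebras indexed by the
$\sim$-classes. This gives (i), and the necessity of $\lambda\sim\mu$
in (ii).

Below the top level, $1_{a,b}$ factors through level $(a+1,b+1)$: bend
one line into a zigzag or, if $a=b=0$ and $\delta\neq0$, insert a loop
and divide by $\delta$. So $1_{a,b}\in AeA$, unless $a=b=0$,
$\delta=0$ and $r=s>0$. For $\lambda$ not of this exceptional level,
$e\Delta(\lambda)$ therefore generates $\Delta(\lambda)$, and a
non-zero map out of $\Delta(\lambda)$ remains non-zero on
$e\Delta(\lambda)$. A proper $B$-submodule $U$ of $e\Delta(\lambda)$
satisfies $eAU=U$, and so lies in the proper submodule
$e\rad\Delta(\lambda)$. Hence $e\Delta(\lambda)$ has a simple head.

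In the exceptional case $\Delta(\emptyset,\emptyset)$ has no non-zero
map to any other $\Delta(\mu)$. The single arc spanning its level
$(1,1)$ is singular, and generates all higher levels. So
$e\Delta(\emptyset,\emptyset)$ is a non-zero quotient of
$e\Delta((1),(1))$, and again has a simple head. Now (ii) follows, as
indecomposable modules joined by a non-zero map lie in one block.
\end{proof}

\section{Homomorphisms between cell modules}\label{homsec}

Fix levels $(a,b)$ and $(m,n)=(a+t,b+t)$ with $t\geq1$, and regard
$\Sigma_{a,b}$ as a subgroup of $\Sigma_{m,n}$ in the usual way. The
case analysis in the following proof is of the kind used in \cite{dwh}
and \cite[Lemma 4.1]{cddm}. There the contractions of all pairs of
nodes are added together, which gives one numerical condition. We keep
a single contraction, and so lose no information.

\begin{thm}\label{hom}
Let $M$ be a $k\Sigma_{m,n}$-module and $N$ a $k\Sigma_{a,b}$-module.
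Then $\Hom_A(\Delta(M),\Delta(N))$ is isomorphic to the space of
$\Sigma_{a,b}$-homomorphisms $\pi:M\to N$ such that
\begin{align}
\pi\,\sigma_{a+i}&=\pi\,\tau_{n-i} &&(1\leq i<t),\label{swap}\\
\pi\,(\delta+X_{a+i}+Y_{n+1-i})&=0 &&(1\leq i\leq t).\label{cont}
\end{align}
\end{thm}

\begin{proof}
The space $V=\Delta(N)_{m,n}$ is spanned by elements $d\otimes v$,
where $d$ has $t$ northern arcs and no southern ones. It is a direct
sum of copies of $N$, one for each configuration of northern arcs, and
$\Sigma_{m,n}$ permutes these summands transitively. Let $w$ be the
diagram with arcs $\{a+i,(n+1-i)'\}$ for $1\leq i\leq t$, and with
every other northern node joined to the southern node of the same
name. Let $\pr:V\to N$ be the projection onto the summand
$w\otimes N$. The stabiliser of this configuration is generated by
$\Sigma_{a,b}$ and the elements $\sigma_{a+i}\tau_{n-i}$ with
$1\leq i<t$, and the latter fix $w$. By Frobenius reciprocity,
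$\phi\mapsto\pi=\pr\phi$ is thus a bijection from
$\Hom_{\Sigma_{m,n}}(M,V)$ to the $\Sigma_{a,b}$-homomorphisms
satisfying (\ref{swap}). By (\ref{univ}), we must decide when
$\phi(M)$ consists of singular vectors.

Write $z=(b+1)'$, so that $\{m,z\}$ is an arc of $w$. Form $E$ from
$1_{m,n}$ by replacing the lines at $m$ and $z$ with a northern and a
southern arc, and form $C$ from $E$ by deleting the northern arc and
its nodes. Adding a northern arc is injective on $\Delta(N)$, so $C$
and $E$ have the same kernel on $V$. Every diagram in $A1_{m,n}$ with
a southern arc lies in $ACg$ for some $g\in\Sigma_{m,n}$. Hence
$\phi(M)$ is singular if and only if $E\phi=0$. Now $EV$ lies in the
summands having $\{m,z\}$ as an arc. These are permuted transitively
by the subgroup fixing $m$ and $z$, which commutes with $E$. So
$E\phi=0$ if and only if $\pr E\phi=0$.

We claim that on $V$ we have
\begin{equation}\label{key}
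\pr\, E=\pr\,(\delta+X_m+Y_{b+1}).
\end{equation}
Evaluate both sides on $d\otimes v$. If $\{m,z\}$ is an arc of $d$
then $Ed=\delta d$, while every transposition in $X_m+Y_{b+1}$
destroys this arc, and so the two sides agree. Otherwise
$\pr(d\otimes v)=0$, and a transposition can contribute only if it
creates the arc $\{m,z\}$. The only candidates are $(i,m)$, if
$\{i,z\}$ is an arc of $d$, and $(j',z)$, if $\{m,j'\}$ is an arc of
$d$. There are three cases.

(a) Neither $m$ nor $z$ lies on an arc. Then $Ed$ has a southern arc,
and both sides vanish.

(b) $\{i,z\}$ is an arc. Then $Ed=(i,m)d$, and $(i,m)$ is a term of
$X_m$. If $\{m,j'\}$ is also an arc, with $j\leq b$, then $j'$ lies on
an arc in $(j',z)d$ but not in $w$. So $Y_{b+1}$ contributes nothing.

(c) $\{m,j'\}$ is an arc and $z$ lies on a propagating line. Then
$Ed=(j',z)d$. If $j\leq b$ then $(j',z)$ is a term of $Y_{b+1}$. If
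$j>b$ then both sides vanish, as $j'$ lies on an arc in $w$ but not in
$Ed$.

This proves (\ref{key}). Put $Z_i=\delta+X_{a+i}+Y_{n+1-i}$; we have
shown that $\phi(M)$ is singular if and only if $\pi Z_t=0$. For $i<t$
and $g=\sigma_{a+i}\tau_{n-i}$, the relations (\ref{hecke}) give
$gZ_{i+1}g=Z_i+\sigma_{a+i}-\tau_{n-i}$. Hence
$\pi Z_i=\pi Z_{i+1}g$ by (\ref{swap}), and $\pi Z_t=0$ is equivalent
to (\ref{cont}).
\end{proof}

\section{A necessary condition for blocks}\label{necsec}

To a bipartition $\lambda$ we attach the rational function
$$F_\lambda=P_\lambda/Q_\lambda\in k(u).$$
This encodes the supersymmetric polynomials in the contents, which
appear in \cite{sast,jk} as central characters.

\begin{defn}
We write $\mu\preceq\lambda$ if $\mu\subseteq\lambda$ and
$F_\mu=F_\lambda$. Two weights $\lambda$ and $\mu$ are
\emph{balanced} if $\lambda\cap\mu\preceq\lambda$ and
$\lambda\cap\mu\preceq\mu$.
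\end{defn}

For $\mu\subseteq\lambda$, the equation $F_\mu=F_\lambda$ says that
the boxes of $\lambda^L/\mu^L$ can be paired with those of
$\lambda^R/\mu^R$ so that the two contents in each pair add up to
$-\delta$ in $k$. So this is the notion of $\delta$-balanced from
\cite{cddm}. Note that $\preceq$ is a partial order, and that any
bipartition below a weight is again a weight.

\begin{prop}\label{nec}
If $\Hom_A(\Delta(\lambda),\Delta(\mu))\neq0$ then $F_\lambda=F_\mu$,
and if also $k$ is $\Sigma$-semisimple then $\mu\preceq\lambda$. For
any $k$, if $\lambda\sim\mu$ then $F_\lambda=F_\mu$.
\end{prop}

\begin{proof}
We may assume that $\lambda\neq\mu$, so that the level of $\lambda$ is
above that of $\mu$. Theorem \ref{hom} gives a non-zero map
$\pi:D^\lambda\to D^\mu$. As the Jucys--Murphy elements commute,
(\ref{cont}) implies that
$$\pi\prod_{a<i\leq m}(u+X_i)=\pi\prod_{b<j\leq n}(u-\delta-Y_j).$$
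Multiplying on the right by
$\prod_{i\leq a}(u+X_i)\prod_{j\leq b}(u-\delta-Y_j)$ gives
$P_\lambda Q_\mu\pi=Q_\lambda P_\mu\pi$, and so $F_\lambda=F_\mu$. If
$k$ is $\Sigma$-semisimple then $S^\mu$ occurs in the restriction of
$S^\lambda$, and so $\mu\subseteq\lambda$. For the last statement it
remains to note that $P_\lambda$ and $Q_\lambda$ are constant on each
block of $k\Sigma_{a,b}$, being values of central elements.
\end{proof}

\section{The blocks of the walled Brauer algebra}\label{blocksec}

\emph{In this section $k$ is $\Sigma$-semisimple.}

We will use Young's orthogonal form \cite[Section 25]{james},
\cite{mur}. The module $S^{\lambda^L}$ has a basis $v_T$ indexed by
standard tableaux such that
\begin{equation}\label{young}
X_iv_T=c_T(i)v_T,\qquad
\sigma_iv_T=h^{-1}v_T+\sqrt{1-h^{-2}}\;v_{\sigma_iT}.
\end{equation}
Here $c_T(i)$ is the content of the box containing $i$, and
$h=c_T(i+1)-c_T(i)$. The last term is absent when $\sigma_iT$ is not
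standard, which is when $h=\pm1$. The same holds for $S^{\lambda^R}$
with $Y_j$ and $\tau_j$. The coefficients lie in a subring of $\RR$
integral over $\ZZ[1/\max(r,s)!]$, and we read them in $k$ through a
fixed homomorphism from this ring.

\begin{prop}\label{turn}
Let $\mu\subsetneq\lambda$ be weights. Suppose that a half-turn
$x\mapsto x^*$ of the plane carries $\lambda^L/\mu^L$ onto
$\lambda^R/\mu^R$, with $c(x)+c(x^*)=-\delta$ in $k$. Then
$\Hom_A(\Delta(\lambda),\Delta(\mu))\neq0$.
\end{prop}

\begin{proof}
Let $\mu$ and $\lambda$ have levels $(a,b)$ and $(m,n)=(a+t,b+t)$.
Call a pair $(T,U)$ of standard tableaux of shapes $\lambda^L$ and
$\lambda^R$ \emph{matched} if, for $1\leq i\leq t$, the entry $a+i$ of
$T$ lies in a box $x$ of $\lambda^L/\mu^L$ and the entry $n+1-i$ of
$U$ lies in $x^*$. The remaining entries then form tableaux $T_0$ and
$U_0$ of shapes $\mu^L$ and $\mu^R$. A half-turn reverses the order
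along rows and columns, so this rule is a bijection between the
standard fillings of the two skew diagrams. Define
$$\pi(v_T\otimes v_U)=\begin{cases}
v_{T_0}\otimes v_{U_0}&\text{if $(T,U)$ is matched,}\\
0&\text{otherwise.}\end{cases}$$
By (\ref{young}) this is a non-zero $\Sigma_{a,b}$-homomorphism
$S^\lambda\to S^\mu$ satisfying (\ref{cont}).

To check (\ref{swap}) on $v_T\otimes v_U$, let $h$ and $h'$ be the
integers in (\ref{young}) for $\sigma_{a+i}v_T$ and $\tau_{n-i}v_U$.
If $(T,U)$ is matched then $h=h'$, so the first terms contribute
equally. Also $(\sigma_{a+i}T,U)$ is matched if and only if
$(T,\tau_{n-i}U)$ is, and then $h=-h'$, so the second terms contribute
equally. Now apply Theorem \ref{hom}.
\end{proof}

The rim hooks in the next proof are the strips of \cite[Section
7]{cddm}. What we need is that they are rotations of one another.

\begin{lem}\label{cover}
If $\mu$ is maximal among the weights with $\mu\prec\lambda$, then
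$\mu$ and $\lambda$ satisfy the hypothesis of Proposition \ref{turn}.
\end{lem}

\begin{proof}
Label each box $x$ of $\lambda^L/\mu^L$ by $c(x)\in k$, and each box
$y$ of $\lambda^R/\mu^R$ by $-\delta-c(y)$. The two sides carry the
same multiset of labels. By maximality, no non-empty proper subset of
these boxes with the same property can be removed from $\lambda$ to
leave a bipartition. If $p>0$ then fewer than $p$ labels occur, and
two contents on one side differ by at most $p-2$. So in every case two
boxes on one side have equal (or consecutive) labels exactly when they
lie on equal (or adjacent) diagonals.

Choose a maximal run $i,i+1,\ldots,j$ of labels which occur, and on
each side take the last box of each corresponding diagonal. These
boxes can be removed. Indeed, a box of $\lambda$ directly to the right
of or below one of them is labelled, lies on an adjacent diagonal, and
is last on that diagonal, so it has been taken too. By maximality we
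have taken all the labelled boxes. Thus each side is a rim hook, with
one box for each of the labels $i,\ldots,j$.

The step from label $l$ to label $l+1$ goes right or up in
$\lambda^L$, and left or down in $\lambda^R$. If these steps were
right and down, the boxes labelled $l+1,\ldots,j$ could be removed
from both sides. If they were up and left, those labelled $i,\ldots,l$
could be removed. So the two steps always go in opposite directions,
and matching boxes by their labels is a half-turn.
\end{proof}

As in \cite{cddm}, minimal weights will be found by taking
intersections.

\begin{lem}\label{meet}
Let $\lambda$ and $\mu$ be weights with $F_\lambda=F_\mu$. Suppose
that $p=0$, or $p\geq2\max(r,s)$, or some weight contains both
$\lambda$ and $\mu$. Then $\lambda$ and $\mu$ are balanced.
\end{lem}

\begin{proof}
In each case distinct diagonals meeting $\lambda^L\cup\mu^L$ have
distinct contents in $k$. A partition meets each diagonal in an
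initial segment, so $P_{\lambda\cap\mu}=\gcd(P_\lambda,P_\mu)$.
Similarly $Q_{\lambda\cap\mu}=\gcd(Q_\lambda,Q_\mu)$. As
$P_\lambda=F_\lambda Q_\lambda$ and $P_\mu=F_\lambda Q_\mu$, we obtain
$P_{\lambda\cap\mu}=F_\lambda Q_{\lambda\cap\mu}$.
\end{proof}

\begin{thm}\label{blocks}
Let $k$ be $\Sigma$-semisimple.\\
(i) Two weights lie in the same block of $B_{r,s}(\delta)$ if and only
if they have a common lower bound for $\preceq$. The blocks are the
classes of the equivalence relation generated by balanced pairs, and
each block has a unique minimal weight.\\
(ii) If $p=0$ or $p\geq2\max(r,s)$, then $\lambda$ and $\mu$ lie in
the same block if and only if they are balanced, and this holds if and
only if $F_\lambda=F_\mu$.
\end{thm}

\begin{proof}
By Proposition \ref{formal} the blocks are the $\sim$-classes. If
$\mu\preceq\lambda$ then $\mu\sim\lambda$, by applying Lemma
\ref{cover} and Proposition \ref{turn} along a maximal chain between
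them. With Proposition \ref{nec}, this shows that $\sim$ is the
equivalence relation generated by $\preceq$. Balanced pairs generate
the same relation, since comparable weights are balanced and balanced
weights have a common lower bound.

Having a common lower bound is already transitive: if
$\nu\preceq\lambda,\kappa$ and $\nu'\preceq\kappa,\mu$ then
$\nu\cap\nu'\preceq\nu,\nu'$ by Lemma \ref{meet}. So this relation
equals $\sim$, and each block, being finite, has a least element. This
proves (i), and (ii) follows from (i) and Lemma \ref{meet}.
\end{proof}

\begin{example}\label{nottrans}
Part (ii) does not extend to all $p>\max(r,s)$. Take $p=5$, $r=s=4$
and $\delta=3$, with $\lambda=((1^4),(1^4))$ and $\mu=((3,1),(4))$.
The contents of $\lambda$ can be paired with sum $-3$, and those of
$\mu$ with sum $2$. So both weights are balanced with
$(\emptyset,\emptyset)$, and they lie in one block. However
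$\lambda\cap\mu=((1^2),(1))$ omits two boxes of $\lambda^L$ and three
of $\lambda^R$, so $\lambda$ and $\mu$ are not balanced.
\end{example}

\section{Weyl group orbits and the linkage principle}\label{geom}

Let $k$ be arbitrary again, and let $\delta$ be an integer. Following
\cite[Section 8]{cddm}, we identify a weight $\lambda$ with the vector
$$(-\lambda^L_r,\ldots,-\lambda^L_1;\lambda^R_1,\ldots,\lambda^R_s)
\in\ZZ^{r+s}$$
and put $\rho=(r,\ldots,2,1;\delta,\delta-1,\ldots,\delta-s+1)$. The
Weyl group $W=\Sigma_{r+s}$ permutes coordinates. The affine Weyl
group $W_p$ is generated by $W$ and the translations by $p\beta$,
where $\beta\in\ZZ^{r+s}$ has coordinate sum zero; thus $W_0=W$. The
dot action is $w.\lambda=w(\lambda+\rho)-\rho$.

\begin{lem}\label{orbit}
Two weights satisfy $F_\lambda=F_\mu$ if and only if
$\mu\in W_p.\lambda$.
\end{lem}

\begin{proof}
Every weight has coordinate sum $s-r$. So $\mu\in W_p.\lambda$ if and
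only if $\lambda+\rho$ and $\mu+\rho$ have the same multiset of
coordinates in $k$. Telescoping along each row gives
$$\frac{F_\lambda(u)}{F_\lambda(u-1)}
=\prod_{i=1}^r\frac{u-(i-\lambda^L_i)}{u-i}\;
\prod_{j=1}^s\frac{u-(\lambda^R_j+\delta+1-j)}{u-(\delta+1-j)}.$$
The roots of the numerator are the coordinates of $\lambda+\rho$, and
the denominator does not depend on $\lambda$. Hence
$\mu\in W_p.\lambda$ if and only if $H=F_\lambda/F_\mu$ satisfies
$H(u)=H(u-1)$. In that case $H$ has the same order of vanishing at all
points in the image of $\ZZ$, and it has no zeros or poles elsewhere.
As $H$ is a quotient of monic polynomials of equal degree, this forces
$H=1$.
\end{proof}

Combining this with Theorem \ref{blocks}(ii), and with Propositions
\ref{formal}(i) and \ref{nec}, we obtain

\begin{cor}\label{linkage}
Let $\delta\in\ZZ$.\\
(i) If $p=0$ then two weights $\lambda$ and $\mu$ lie in the same
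block of $B_{r,s}(\delta)$ if and only if $\mu\in W.\lambda$. If
$p\geq2\max(r,s)$ the same holds with $W_p$ in place of $W$.\\
(ii) In any characteristic, if the simple modules labelled by
$\lambda$ and $\mu$ lie in the same block then $\mu\in W_p.\lambda$.
\end{cor}

\section{A semisimplicity criterion}\label{sssec}

The block theorem also gives \cite[Theorem 6.3]{cddm}.

\begin{cor}
The algebra $B_{r,s}(\delta)$ is semisimple precisely when $k$ is
$\Sigma$-semisimple and at least one of the following holds:\\
(i) $rs=0$;\\
(ii) $\delta$ is not the image of an integer of absolute value at most
$r+s-2$;\\
(iii) $\delta=0$ and $\{r,s\}$ is $\{1,2\}$ or $\{1,3\}$.
\end{cor}

\begin{proof}
The algebra $k\Sigma_{r,s}$ is a quotient of $B$, and equals $B$ if
$rs=0$. So we may assume that $k$ is $\Sigma$-semisimple and, by
symmetry, that $r\geq s\geq1$. If $\delta=0$ and $r=s$ then none of
the conditions holds, and the diagrams without propagating lines span
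a non-zero ideal of square zero. Otherwise $AeA=A$, so $B$ is Morita
equivalent to $A$. No $L(\lambda)$ has a non-split self-extension,
since by (\ref{univ}) this would be a quotient of $\Delta(\lambda)$.
By Theorem \ref{blocks}, $B$ therefore fails to be semisimple exactly
when there are weights $\mu\prec\lambda$.

A partition of $m\geq1$ with a removable box of content $c$ exists if
and only if $0<|c|<m$, or $c=0$ and $m\neq2,3$. (Use a hook, or
$(2,2,1^{m-4})$.) If $\mu\prec\lambda$ then $-\delta$ is the sum of a
content of $\lambda^L$ and a content of $\lambda^R$, so (ii) fails. If
moreover $s=1$ then $-\delta$ is the content of a removable box in a
partition of $r$, so (iii) fails too.

Conversely, suppose that (iii) fails and that $-\delta$ is the image
of an integer $q$ with $|q|\leq r+s-2$. It is enough to write
$q=c+c'$, where $c$ and $c'$ are contents of removable boxes in
partitions of $r$ and $s$. If $s=1$ take $c'=0$. If $s\geq2$ we can
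take $0<|c|<r$ and $0<|c'|<s$, except when $r=s=2$ and $q=\pm1$. In
those two cases $(\emptyset,\emptyset)$ lies below $((2),(2))$ or
$((1^2),(1^2))$.
\end{proof}

\section{Concluding remarks}

Skew diagrams index modules for the degenerate affine Hecke algebra;
see \cite{ram} for the quantum version. In those terms conditions
(\ref{swap}) and (\ref{cont}) ask for an invariant pairing between two
such modules, after reversing the order of the strands in one and
changing the sign of its polynomial generators. Proposition \ref{turn}
then reflects the classical fact that a half-turn does not change a
skew Specht module. The existence of the maps for the pairs in Lemma
\ref{cover} was shown by induction in \cite[Theorem 7.6]{cddm}; here
they are given by a formula.

Finally, when $\max(r,s)<p<2\max(r,s)$ the blocks are given by Theorem
\ref{blocks}(i), but need not be orbits of either $W$ or $W_p$. The
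weights in Example \ref{nottrans} are not in one $W$-orbit for any
integer $\delta$, by Lemmas \ref{orbit} and \ref{meet} in
characteristic zero. On the other hand, for $B_{4,2}(0)$ with $p=5$
the weights $((1^4),(2))$ and $((4),(1^2))$ both have $F=(u-2)(u-3)$,
and so lie in one $W_p$-orbit. Both are minimal for $\preceq$, and
hence they lie in different blocks.

\end{document}
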